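\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\NS}{NS}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\title{Boundedness of minimal models without a polarisation}
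\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that minimal models of fixed dimension and Iitaka volume are bounded, with no polarisation given, if their $2$-forms come from the Iitaka base and their general fibres are built from abelian varieties and hyperk\"ahler manifolds of given types. This covers all minimal threefolds with $h^{2,0}=0$ and Kodaira dimension $1$ or $2$. We also show that Birkar's arithmetic conjecture on Stein degrees fails in every positive characteristic.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

The ground field is $\C$, except in Theorem \ref{t-stein} and Section \ref{s-stein}.\\

For varieties of general type, boundedness needs only the dimension and the canonical volume \cite{HMX18}. In intermediate Kodaira dimension the canonical divisor is trivial along the Iitaka fibres, so the theory has relied on an auxiliary divisor. Birkar's stable minimal models \cite{B22} carry a divisor $A$ which is ample over the Iitaka base. They are bounded once the polynomial $\vol(K_X+tA)$ and the volume of $A$ on general fibres are fixed. Hu, Liu and Shen \cite{HLS26} recently showed that the polynomial is enough. In another direction, Filipazzi \cite{Fi24}, Filipazzi, Hacon and Svaldi \cite{FHS25}, Jiang, Jiao and Zhu \cite{JJZ25}, and H.~Zhu \cite{Zh26} obtain boundedness from a bounded base together with a bound for $A$ on the general fibre. In each of these statements the bound on $A$ is a hypothesis.

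The aims here are
\begin{itemize}
\item to produce a polarisation of bounded degree from the Iitaka volume, for a large class of fibres,
\item to deduce boundedness from invariants of the variety alone, and
\item to answer the question of \cite{B22} about Stein degrees in positive characteristic.
\end{itemize}

\vspace{0.3cm}
{\textbf{\sffamily{Minimal models and their fibres.}}}
A \emph{minimal model} will mean a projective variety $X$ with canonical singularities and semi-ample $K_X$. We write $f\colon X\to Z$ for the associated contraction and $F$ for a general fibre. If $K_X\sim_\Q f^*N$, the \emph{Iitaka volume} is $\Ivol(K_X)=N^{\dim Z}$.

\begin{defn}\label{d-class}
Let $\cH$ be a finite set of deformation types of irreducible hyperk\"ahler manifolds with $b_2\ge 5$. A projective manifold is \emph{of type $\cH$} if it has a finite \'etale cover $T\times S_1\times\cdots\times S_k$, where $T$ is an abelian variety and the deformation types of the $S_i$ are in $\cH$. We allow $\dim T=0$ or $k=0$.

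For $d\in\N$ and $v\in\Q^{>0}$, let $\cM(d,v,\cH)$ be the set of minimal models $X$ such that
\begin{itemize}
\item $\dim X=d$, $0<\dim Z<d$, and $\Ivol(K_X)=v$,
\item $F$ is a manifold of type $\cH$, and
\item every holomorphic $2$-form on a resolution of $X$ is the pullback of a rational $2$-form on $Z$.
\end{itemize}
\end{defn}

The last condition holds if $h^2(\cO_X)=0$, because $X$ has rational singularities. It excludes the following two sources of unboundedness.

\begin{exa}
Let $C$ be a curve of genus $2$, and let $S$ run through K3 surfaces of Picard number one and growing degree. The threefolds $S\times C$ have Iitaka volume $2$ and are not bounded. They carry a $2$-form which is non-zero on the fibres.
\end{exa}

\begin{exa}
Fix a relatively minimal elliptic surface over $\PP^1$ with a section and with $\chi(\cO)=3$. Its Tate--Shafarevich group has elements of arbitrarily large order. The corresponding surfaces have Iitaka volume $1$, while the least degree of a multisection is unbounded. Here the $2$-forms vanish on the fibres but do not come from the base.
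\end{exa}

\vspace{0.3cm}
{\textbf{\sffamily{Boundedness from the Iitaka volume.}}}
The main result is the following.

\begin{thm}\label{t-main}
There is $u\in\N$, depending only on $d,v,\cH$, such that every $X\in\cM(d,v,\cH)$ has an integral divisor $A\ge0$ which is ample over the generic point of $Z$ and satisfies $\vol(A|_F)\le u$. Moreover, $\cM(d,v,\cH)$ is a bounded family.
\end{thm}

In small relative dimension no hypothesis on $F$ is needed.

\begin{cor}\label{c-surfaces}
Fix $d,v$. Terminal minimal models $X$ of dimension $d$ with
$$
0<\kappa(X)\in\{d-1,d-2\},\qquad \Ivol(K_X)=v,\qquad h^2(\cO_X)=0
$$
form a bounded family.
\end{cor}

For other fibres it is the hypothesis on $2$-forms that is automatic.

\begin{cor}\label{c-hk}
Fix $d,v,\cH$. Minimal models of dimension $d$ and Iitaka volume $v$ whose general fibres are hyperk\"ahler manifolds of a type in $\cH$, with non-constant periods, form a bounded family.
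\end{cor}

Finally, finitely many of the moduli spaces of \cite[Theorem 1.14]{B22} account for all these varieties. We use the notation of that paper.

\begin{cor}\label{c-moduli}
There are finitely many pairs $(\Gamma,\sigma)$ such that every $X\in\cM(d,v,\cH)$, with a suitable divisor $A$, defines a point of one of the spaces $M_{\rm lc}(d,\Phi_1,\Gamma,\sigma)$.
\end{cor}

Theorem \ref{t-main} falls short of the general problem. It does not treat boundaries, singular general fibres, or fibres with a strict Calabi--Yau factor of dimension $\ge3$. The last case contains the boundedness problem for Calabi--Yau manifolds, as one sees by taking products with a curve of genus $2$.

The proof has two parts. The degree of the moduli part controls monodromy, and this gives an invariant ample class of bounded volume on $F$. The obstruction to realising that class by a divisor on $X$ is then governed by the Albanese torsor of the generic fibre, whose order we bound.

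The closest earlier work is that of Engel, Filipazzi, Greer, Mauri and Svaldi \cite{EFGMS25}, who bound abelian and symplectic fibrations with $K$-trivial total space, extending Gross \cite{Gr94}. The plan of first bounding period maps and then bounding torsors is theirs. So is the idea of passing to a fixed period space by Zarhin's trick or a lattice embedding, and the abelian case of the monodromy argument goes back to Faltings \cite{Fa83}. The contribution here is to carry this out from the Iitaka volume in positive Kodaira dimension, and simultaneously for all \'etale quotients of products of such fibres. Boundedness of the base comes from \cite{B21,HLS26}, and the passage from the divisor $A$ to boundedness of $X$ is \cite{JJZ25,Zh26}.

\vspace{0.3cm}
{\textbf{\sffamily{Stein degree in positive characteristic.}}}
Let $(X,B)$ be a log Calabi--Yau pair over a field $K$ with $H^0(\cO_X)=K$, and let $S$ be a component of $B$ with coefficient $\ge t$. In characteristic zero, \cite[Conjecture 1.17]{B22} predicts a bound for $\dim_KH^0(\cO_S)$ in terms of $\dim X$ and $t$. For $\Q$-pairs this is proved in \cite{OAI26}. Birkar also asked about positive characteristic, and there the answer is negative.

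\begin{thm}\label{t-stein}
Let $p$ be a prime and $r\ge2$ an integer. There exist a field $K$ of characteristic $p$, a regular projective $K$-variety $X$ of dimension $p$, and a regular prime divisor $S$ on $X$ such that
$$
K_X+S\sim0,\qquad H^0(X,\cO_X)=K,\qquad \dim_KH^0(S,\cO_S)=p^r.
$$
\end{thm}

The field $K$ is imperfect and depends on $r$. The theorem says nothing about perfect fields.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}

\subsection{Adjunction and boundedness}
For a minimal model with $\dim Z>0$ we have the canonical bundle formula
$$
K_X\sim_\Q f^*N,\qquad N=K_Z+B_Z+M_Z.
$$
The coefficient of a prime divisor $P$ in $B_Z$ is $1-t_P$, where $t_P$ is the lc threshold of $f^*P$ over the generic point of $P$. The moduli part $M_Z$ is the pushdown of a nef divisor \cite{Am04}.

\begin{thm}\label{t-base}
Given $d,v$, there exist integers $l\ge2$, $p\ge1$ and a DCC set $\Psi\subset[0,1)$ with the following property. For every minimal model of dimension $d$ and Iitaka volume $v$ with $\dim Z>0$, the coefficients of $B_Z$ lie in $\Psi$, we can choose $M_Z$ with $pM_Z$ integral, and there is a very ample $H\sim_\Q lN$.
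\end{thm}

The set $\Psi$ comes from the ACC for lc thresholds. By \cite[Theorem 1.7(i)]{HLS26}, a fixed multiple of the moduli b-divisor is b-Cartier. Thus \cite[Theorem 1.4]{B21} applies to $(Z,B_Z+M_Z)$ and gives $l$; see the discussion following \cite[Theorem 4.3]{B22}.

\begin{thm}[\cite{JJZ25,Zh26}]\label{t-fibrations}
Fix $d,r,u\in\N$. Consider projective canonical varieties $X$ of dimension $d$ with a contraction $f\colon X\to Z$ such that
\begin{itemize}
\item $K_X\sim_\Q f^*N$ for some $N$,
\item there is a very ample $H$ on $Z$ with $H^{\dim Z}\le r$ and $H-N$ ample, and
\item there is an integral divisor $A\ge0$, ample over the generic point of $Z$, with $\vol(A|_F)\le u$.
\end{itemize}
Such $X$ form a bounded family.
\end{thm}

Boundedness up to isomorphism in codimension one is in \cite{JJZ25}, and boundedness itself is in \cite{Zh26}.

\subsection{Finiteness results}\label{ss-finite}
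We use four classical facts.
\begin{enumerate}
\item (Jordan--Zassenhaus) A finite dimensional semisimple $\Q$-representation of a group contains only finitely many invariant lattices up to isomorphism.
\item The group of integer points of a linear algebraic group over $\Q$ has finitely many conjugacy classes of finite subgroups \cite[Theorem 4.3]{PR94}.
\item Given $b$, there is an even unimodular lattice of signature $(2,*)$ in which every even lattice of signature $(2,*)$ and rank $\le b$ embeds primitively \cite[Theorem 1.12.4]{Ni79}.
\item A finite type family of varieties with marked subvarieties is topologically locally trivial over the strata of a finite stratification of the base \cite{Ve76}. So for a morphism between two such families, the induced map on fundamental groups of fibres takes finitely many forms.
\end{enumerate}

\subsection{Hodge degrees}\label{ss-hodge}
Let $C$ be a smooth projective curve and $C^\circ\subset C$ a dense open subset. Let $V$ be a polarisable integral variation of Hodge structure on $C^\circ$ of weight $w\in\{1,2\}$, with non-negative Hodge types. Take a finite cover $C'\to C$ on which the local monodromies are unipotent, and let $\lambda$ be the canonical extension of $\det V^{w,0}$ to $C'$. Put
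$$
h(V)=\frac{\deg\lambda}{\deg(C'/C)}.
$$
This number does not depend on $C'$. It is non-negative, additive in direct sums, and invariant under isogeny. The monodromy representation on $V_\Q$ is semisimple, and its invariants form a Hodge substructure \cite{De71}.

Suppose $V$ is pulled back along a period map $\phi\colon C^\circ\to\mathcal S$, where $\mathcal S$ is a Siegel or orthogonal modular variety of neat level. Then $\phi$ extends to a map from $C$ to the Baily--Borel compactification $\mathcal S^*$, and $h(V)$ is the degree of the pullback of the ample Hodge class of $\mathcal S^*$ \cite{Mu77}. We call this the \emph{degree of $\phi$}.

Now suppose $V$ has weight one and rank $2g$, and that its monodromy is trivial modulo $3$. By Zarhin's trick, $V^{\oplus4}\oplus V^\vee(-1)^{\oplus4}$ is principally polarised. Its period map
$$
C^\circ\to\mathcal A_{8g,3}
$$
has degree $8h(V)$. We call it the \emph{Zarhin map} of $V$.

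\subsection{Manifolds of type $\cH$}\label{ss-split}
Let $F$ be of type $\cH$ and of dimension $n$. By \cite{Be83}, it has a unique minimal split cover
$$
\nu\colon\widetilde F=T\times S_1\times\cdots\times S_k\to F.
$$
This cover is Galois. Its group $G$ acts separately on $T$ and $\prod S_i$, permutes the $S_i$, and contains no non-trivial element of the form (translation, identity).

Put $V_T=H^1(T,\Z)$ and $L_i=H^2(S_i,\Z)$. Let $q_i$ be the Beauville--Bogomolov form on $L_i$, and write $\dim S_i=2m_i$. Then
$$
H^2(\widetilde F,\Z)={\textstyle\bigwedge^2}V_T\oplus L_1\oplus\cdots\oplus L_k,
$$
and the top self-intersection form is a positive multiple of $\Pf\cdot\prod q_i^{m_i}$, where $\Pf$ is the Pfaffian. An automorphism of the cohomology ring which fixes an ample class preserves $\bigwedge^2V_T$. By unique factorisation of the top form, it also permutes the lattices $(L_i,q_i)$.

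\begin{lem}\label{l-G}
The order of $G$ is bounded in terms of $n,\cH$.
\end{lem}
\begin{proof}
The image of $G$ in ${\rm GL}(V_T\oplus\bigoplus L_i)$ has bounded order because the rank is bounded. An element of the kernel is a translation on $T$, so it is determined by its action on the $S_i$. The group of automorphisms of $S_i$ acting trivially on $L_i$ is finite and deformation invariant \cite[Theorem 2.1]{HT13}.
\end{proof}

\begin{lem}\label{l-chamber}
Given $\cH$ and a lattice $I$, there is $c$ with the following property. Let $S$ be hyperk\"ahler of a type in $\cH$, and suppose $I$ is embedded isometrically in $\NS(S)$ so that it contains an ample class. Then $I$ contains an ample class $\alpha$ with $q(\alpha)\le c$.
\end{lem}
\begin{proof}
By \cite{AV17,AV20}, the K\"ahler cone of $S$ is a chamber cut out of the positive cone by hyperplanes $\delta^\perp$, where $\delta\in\NS(S)$ and $-b\le q(\delta)<0$. Here $b$ depends only on $\cH$.

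The lattice $I$ is hyperbolic, and its orthogonal complement in $\NS(S)$ is negative definite. So the orthogonal projection $\bar\delta\in I^\vee$ of $\delta$ satisfies $q(\bar\delta)\ge-b$. It is non-zero because $I$ contains an ample class. If $\delta^\perp$ meets the positive cone of $I_\R$, then $q(\bar\delta)<0$. Hence the ample classes of $I_\R$ contain a chamber of the arrangement
$$
\{x^\perp \mid x\in I^\vee,\ -b\le q(x)<0\},
$$
which depends only on $I,b$.

The isometries of $I$ preserving the positive cone have a rational polyhedral fundamental domain. Inside the positive cone, this domain meets only finitely many of the hyperplanes \cite[Proposition 3.4]{MY15}. So there are finitely many orbits of chambers, and it is enough to pick a lattice point in one chamber of each orbit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Stein degree in positive characteristic}\label{s-stein}

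We divide a vector group by a moving copy of $\alpha_p$, as Moret-Bailly did with abelian surfaces \cite{MB81}. Inseparable quotients were used to construct regular varieties over imperfect fields by Maddock \cite{Ma16}.

\begin{proof}[Proof of Theorem \ref{t-stein}]
\emph{Step 1.}
Let $k$ be an algebraically closed field of characteristic $p$, let $E$ be an elliptic curve over $k$, and let $M$ be a line bundle of degree $r$ on $E$. Put
$$
Y=\PP_E(\cO^{\oplus(p-1)}\oplus M),\qquad Y_0=\PP_E(\cO^{\oplus(p-1)})=E\times\PP^{p-2},
$$
and let $\xi$ be the tautological class. Then $\dim Y=p$, $K_Y\sim-p\xi+M$, and $Y_0\sim\xi-M$. Hence
$$
K_Y+Y_0+(p-1)\xi\sim0.
$$
The system $|\xi|$ is free. Choose a basis $s_1,\dots,s_a$ of its sections, where $a=p-1+r$, such that $s_1,\dots,s_{p-1}$ are linearly independent on $Y_0$ and the others vanish on $Y_0$.\\

\emph{Step 2.}
The $s_i$ embed the line bundle $L=\cO_Y(-\xi)$ as a subbundle of $Y\times\A^a$. Let $\mathcal X$ be the quotient of this group scheme over $Y$ by the kernel of the relative Frobenius of $L$.

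Let $t_1,\dots,t_a$ be the coordinates on $\A^a$. Over $\{s_j\ne0\}$, the scheme $\mathcal X$ is the affine space with coordinates $t_j^p$ and $t_i-(s_i/s_j)t_j$ for $i\ne j$. Its functions are exactly those killed by $\sum s_i\,\partial/\partial t_i$.

Thus $\mathcal X\to Y$ is smooth. As a group scheme it is an extension of the vector bundle $\cO^{\oplus a}/L$ by $L^{\otimes p}$, so its Lie algebra has determinant $L^{\otimes(p-1)}$. It follows that $K_{\mathcal X}$ is the pullback of $K_Y+(p-1)\xi$. The inverse image $\mathcal S$ of $Y_0$ is then a smooth prime divisor with $K_{\mathcal X}+\mathcal S\sim0$.\\

\emph{Step 3.}
Let $R=k[t_1^p,\dots,t_a^p]$. The scheme $\mathcal X$ is finite over $Y\times{\rm Spec}\,R$, so it is projective over $R$. A global function on $\mathcal X$ is a polynomial $g\in k[t_1,\dots,t_a]$ with $\sum s_i\,\partial g/\partial t_i=0$. Since the $s_i$ are linearly independent over $k$, we get $H^0(\cO_{\mathcal X})=R$. The same computation over $Y_0$ gives
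$$
H^0(\cO_{\mathcal S})=k[t_1^p,\dots,t_{p-1}^p,t_p,\dots,t_a],
$$
which is free of rank $p^r$ over $R$. Now take $K$ to be the fraction field of $R$, and take $X,S$ to be the generic fibres of $\mathcal X,\mathcal S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Invariant ample classes}

In this section we work over a curve $C^\circ\subset C$ as in \ref{ss-hodge}. None of the bounds depends on its genus or on the number of punctures.

\subsection{Monodromy of variations of bounded degree}

\begin{lem}\label{l-curves}
Let $\mathcal S=\Gamma_0\backslash\mathcal D$ be a modular variety as in \ref{ss-hodge}, and let $h\ge0$. For maps $\phi\colon C^\circ\to\mathcal S$ of degree $\le h$, the groups $\phi_*\pi_1(C^\circ)$ fall into finitely many conjugacy classes in $\Gamma_0$.
\end{lem}
\begin{proof}
We can assume $\phi$ is not constant. The closure of its image is a curve of bounded degree in $\mathcal S^*$. Let $D^\circ$ be the normalisation of the part of this curve inside $\mathcal S$. The maps $D^\circ\to\mathcal S$ belong to a finite type family. So by \ref{ss-finite}(4), the image of $\pi_1(D^\circ)$ is one of finitely many groups up to conjugacy.

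The map $C^\circ\to D^\circ$ has bounded degree, so $\phi_*\pi_1(C^\circ)$ has bounded index in that image. A finitely generated group has finitely many subgroups of bounded index.
\end{proof}

\begin{lem}\label{l-weight-one}
Let $V$ be a polarisable integral variation of weight one and rank $2g$ on $C^\circ$ with $h(V)\le h$.
\begin{enumerate}
\item The number of punctures with infinite local monodromy is bounded in terms of $g,h$.
\item If the monodromy group is trivial modulo $3$, then it belongs to a finite set of conjugacy classes of subgroups of ${\rm GL}_{2g}(\Z)$ depending only on $g,h$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we can pass to an \'etale cover of $C^\circ$ of bounded degree and assume the Zarhin map is defined. A puncture with infinite monodromy maps to the boundary of $\mathcal A^*_{8g,3}$. The boundary is the common zero set of sections of a fixed multiple of the Hodge class, and one of these sections is non-zero on $C$. This bounds the number of such punctures.

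For (2), Lemma \ref{l-curves} lets us fix the image $\Gamma_1\subset{\rm Sp}_{16g}(\Z)$ of $\pi_1(C^\circ)$ under the Zarhin map. The $\Gamma_1$-module $V$ is a direct summand of $\Z^{16g}$, and $\Q^{16g}$ is semisimple. Now apply \ref{ss-finite}(1).
\end{proof}

\begin{lem}\label{l-weight-two}
Fix $h$ and a lattice $(L,q)$ of signature $(3,*)$. Consider a weight two variation on $C^\circ$ with fibre $(L,q)$, with $h^{2,0}=1$ and Hodge degree $\le h$. Assume it has an invariant integral $(1,1)$-class $a$ with $q(a)>0$ such that $q$ polarises $a^\perp$. Let $W\subset L$ be the sublattice of vectors with finite orbit. Then $W$ belongs to a finite set of isometry classes depending only on $L,h$.
\end{lem}
\begin{proof}
Doubling $q$, we can assume $L$ is even. The monodromy acts on $W$ through a finite group, whose order is bounded by the rank. After an \'etale cover of bounded degree we can therefore assume it acts trivially on $W$ and on $L^\vee/L$.

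Then $W$ is a Hodge substructure containing $a$, so it is non-degenerate. Put $V=W^\perp$. If $W^{2,0}\ne0$, then $V$ is negative definite and has finite monodromy, so $W=L$. We can thus assume $W^{2,0}=0$, in which case $V$ has signature $(2,*)$.

The monodromy acts trivially on $V^\vee/V$. Indeed, as $V$ is primitive, each $\bar x\in V^\vee$ is the projection of some $x\in L^\vee$. For a monodromy operator $\gamma$ we then have
$$
\gamma\bar x-\bar x=\gamma x-x\in L\cap V_\Q=V.
$$

By \ref{ss-finite}(3), we can embed $V$ primitively in a fixed even unimodular lattice $L'$ of signature $(2,*)$. By the previous paragraph, the monodromy extends to $L'$, acting as the identity on the complement of $V$. Declaring that complement to be of type $(1,1)$ gives a polarised variation with fibre $L'$ and the same Hodge degree.

After another cover of bounded degree, this variation has a period map of bounded degree to a fixed orthogonal modular variety of neat level. By Lemma \ref{l-curves}, its monodromy group is one of finitely many up to conjugacy. That group determines $V$, as the orthogonal complement of the vectors with finite orbit. So $\disc V$ is bounded. Finally $|\disc W|\le|\disc L|\,|\disc V|$, and there are finitely many lattices of bounded rank and discriminant.
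\end{proof}

\subsection{Construction of the ample class}

\begin{prop}\label{p-class}
Given $n,h,\cH$, there is $c$ with the following property. Let $X^\circ\to C^\circ$ be a smooth projective family whose general fibre $F$ has dimension $n$ and is of type $\cH$. Assume its moduli part on $C$ has degree $\le h$. Then:
\begin{enumerate}
\item the variation with fibre $H^1(F,\Z)$ has Hodge degree $\le h$;
\item if $H^2(F,\Q)^{\pi_1(C^\circ)}$ is of type $(1,1)$, there is a monodromy invariant ample class $\beta\in H^2(F,\Z)$ with $\beta^n\le c$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1.}
We may shrink $C^\circ$, and we use the notation of \ref{ss-split}. The minimal split cover of the geometric generic fibre is unique. So the subgroup $\pi_1(\widetilde F)\subset\pi_1(F)$ is preserved by monodromy. We can assume $\pi_1(C^\circ)$ is free, and then $\pi_1(X^\circ)=\pi_1(F)\rtimes\pi_1(C^\circ)$. The subgroup $\pi_1(\widetilde F)\rtimes\pi_1(C^\circ)$ defines an \'etale cover of $X^\circ$ whose fibres over $C^\circ$ are the split covers.

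The monodromy of this new family normalises $G$. Let $\Gamma$ be the group generated by $G$ and this monodromy, acting on the cohomology of $\widetilde F$. It fixes the pullback of a relatively ample class. So it preserves $\bigwedge^2V_T$ and permutes the $L_i$.\\

\emph{Step 2.}
Take a cover $C_1\to C$ of bounded degree, \'etale over $C^\circ$, whose monodromy preserves each $L_i$ and is trivial on $V_T/3V_T$. Over $C_1$ we have
$$
H^{n,0}(\widetilde F)=\det V_T^{1,0}\otimes\bigotimes(L_i^{2,0})^{\otimes m_i}.
$$
The moduli part commutes with finite base change. Once the local monodromies are unipotent, it is the canonical extension of this line \cite{Am04}. Computing Hodge degrees on $C_1$, we get
$$
h(V_T)+\sum m_ih(L_i)\le h\deg(C_1/C).
$$
Each term is non-negative, hence bounded. Since $H^1(F,\Q)$ is a direct summand of $V_T\otimes\Q$, this proves (1).\\

\emph{Step 3.}
Let $W_T\subset\bigwedge^2V_T$ and $W_i\subset L_i$ consist of the vectors with finite $\Gamma$-orbit. The monodromy group over $C_1$ has finite index in $\Gamma$, so it defines the same sublattices. By Lemmas \ref{l-weight-one}(2) and \ref{l-weight-two}, there are finitely many possibilities for $(W_T,\Pf)$ and for each $(W_i,q_i)$.

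Let $\Gamma_i\subset\Gamma$ be the stabiliser of $L_i$, and put
$$
I_T=W_T^{\Gamma},\qquad I_i=W_i^{\Gamma_i}.
$$
The groups $\Gamma$ and $\Gamma_i$ act through finite subgroups of ${\rm Aut}(W_T,\Pf)$ and ${\rm O}(W_i)$. By \ref{ss-finite}(2), there are finitely many possibilities for $(I_T,\Pf)$ and $(I_i,q_i)$.\\

\emph{Step 4.}
We have
$$
H^2(\widetilde F,\Q)^\Gamma=\nu^*H^2(F,\Q)^{\pi_1(C^\circ)}.
$$
Under the hypothesis of (2), this space is of type $(1,1)$, and it contains an ample class. Its projections to the summands are $I_T\otimes\Q$ and $I_i\otimes\Q$. So $I_T$ and the $I_i$ are of type $(1,1)$ and contain ample classes of $T$ and $S_i$.

The ample classes in $I_T\otimes\R$ form a connected component of $\{\Pf\ne0\}$, since they are the positive definite Hermitian forms in it. This set has finitely many components, and each is an open cone, so each contains a lattice point. As there are finitely many $(I_T,\Pf)$, we find an ample $\alpha_T\in I_T$ with bounded Pfaffian. If $\dim T=0$, put $\alpha_T=0$.

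For one index $i$ in each $\Gamma$-orbit, Lemma \ref{l-chamber} gives an ample $\alpha_i\in I_i$ with $q_i(\alpha_i)$ bounded. Transport it by $\Gamma$ to the other indices of the orbit. The resulting classes are ample on the corresponding factors of a very general fibre: the action of $G$ preserves ampleness, and so does the Galois action on the geometric generic fibre.

Thus $\alpha=\alpha_T+\sum\alpha_i$ is ample and $\Gamma$-invariant, and $\alpha^n$ is bounded. Put $\beta=\nu_*\alpha$. This class is monodromy invariant and $\nu^*\beta=|G|\alpha$. So $\beta$ is ample on a very general fibre, hence on a general one. By Lemma \ref{l-G}, $\beta^n=|G|^{n-1}\alpha^n$ is bounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The Albanese torsor}

\subsection{Set-up}\label{ss-setup}
In this section $X\in\cM(d,v,\cH)$, and ``bounded'' means bounded in terms of $d,v,\cH$. Take $H$ as in Theorem \ref{t-base} and put $e=\dim Z$, so that $H^e=l^ev$.

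Let $U'$ be a dense smooth open subset of $Z$ over which $f$ is smooth. We have no bound on the degree of its complement. Let $X'\to X$ be a resolution which is an isomorphism over $U'$. Put
$$
V=R^1f_*\Z|_{U'},\qquad \Lambda=V^\vee.
$$
Let $C$ be the intersection of $e-1$ general members of $|H|$, and let $C^\circ=C\cap U'$. The curve $C$ lies in the smooth locus of $Z$, and it meets $Z\setminus U'$ transversally at general points of divisors. By the Lefschetz theorem, $\pi_1(C^\circ)\to\pi_1(U')$ is surjective. The moduli part of the family over $C$ is $M_Z|_C$ \cite[Lemma 3.1]{Fl14}.

\begin{lem}\label{l-degrees}
The numbers $M_Z\cdot C$ and $(\Supp B_Z)\cdot C$ are bounded. There is a bounded $m\in\N$ such that, for every prime divisor $P$ on $Z$, the multiplicities of $f^*P$ over the generic point of $P$ divide $m$. They equal $1$ if $P\not\subset\Supp B_Z$.
\end{lem}
\begin{proof}
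We have
$$
B_Z\cdot C+M_Z\cdot C=l^{e-1}v-K_Z\cdot C,
$$
and $K_Z\cdot C$ is an integer $\ge-2-(e-1)H^e$. Both terms on the left are non-negative, and $pM_Z\cdot C\in\Z$. So both belong to a fixed finite set. Since $\Psi$ is a DCC set, the degree of $\Supp B_Z$ is bounded and the coefficients of $B_Z$ belong to a fixed finite subset of $[0,1)$. A multiplicity of $f^*P$ is at most $1/t_P$, which gives the remaining claims.
\end{proof}

\subsection{Finiteness of the local system}
Let $D$ be the union of $\Supp B_Z$ and the prime divisors of $Z$ around which $V$ has non-trivial monodromy. Put $U=Z_{\rm reg}\setminus D$, and shrink $U'$ so that $U'\subset U$. Then $\Lambda$ is a module over $\pi=\pi_1(U)$. Let $\mu_1,\dots,\mu_s\in\pi$ be meridians of the components of $D$.

\begin{lem}\label{l-local-system}
Up to isomorphism, and up to conjugating the $\mu_j$, the data $(\pi,\mu_1,\dots,\mu_s,\Lambda)$ belong to a finite set depending only on $d,v,\cH$.
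\end{lem}
\begin{proof}
\emph{Step 1.}
We show that the monodromy of $V$ around a divisor $P\not\subset\Supp B_Z$ is unipotent. Take $c\in P\cap C$ and let $X_C$ be the family over $C$. Since $t_P=1$, the fibre $X_c$ is reduced and $(X_C,X_c)$ is lc near it. So $X_c$ is Du Bois \cite[Theorem 1.4]{KK10}. By \cite{St81}, specialisation gives an isomorphism
$$
{\rm Gr}^0_FH^1(X_c)\simeq{\rm Gr}^0_FH^1_{\lim}.
$$
Hence the semisimple part of the monodromy acts trivially on the right hand side.

The sum of its non-trivial eigenspaces is thus a rational mixed Hodge substructure of $H^1_{\lim}$ with no part of type $(0,0)$ or $(0,1)$. Complex conjugation excludes type $(1,0)$. The logarithm of the unipotent part maps ${\rm Gr}^W_2$ isomorphically to ${\rm Gr}^W_0$ and preserves eigenspaces, which excludes type $(1,1)$. So this substructure is zero.\\

\emph{Step 2.}
By Step 1, each component of $D$ lies in $\Supp B_Z$ or has infinite local monodromy. By Lemma \ref{l-degrees} and Proposition \ref{p-class}(1), the Hodge degree of $V$ on $C$ is bounded. So $D\cdot C$ is bounded, by Lemmas \ref{l-weight-one}(1) and \ref{l-degrees}. Therefore $(Z,D,C)$ belongs to a finite type family.

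The variation $V$ extends across the punctures with trivial monodromy, hence to $C\setminus D$. Let $C_2^\circ\to C\setminus D$ be the connected \'etale cover trivialising $V/3V$. It has bounded degree and bounded genus, and its Zarhin map has bounded degree. So the diagrams
$$
U\longleftarrow C_2^\circ\longrightarrow\mathcal A_{8g,3},\qquad 2g={\rm rank}\,V,
$$
also belong to a finite type family.

By \ref{ss-finite}(4), there are finitely many possibilities for the following data: the group $\pi$, the meridians, the finite index subgroup $\pi_2={\rm im}(\pi_1(C_2^\circ)\to\pi)$, and the representation of $\pi_2$ on $V^{\oplus4}\oplus\Lambda^{\oplus4}$. The $\pi$-module $\Lambda_\Q$ is semisimple, and it is a direct summand of the module induced from this representation. We conclude by \ref{ss-finite}(1).
\end{proof}

\subsection{The order of the torsor}
Let $K=\C(Z)$, and let $J$ be the Albanese variety of the generic fibre $X_K$. It extends to an abelian scheme over $U'$ with lattice $\Lambda$. Through the exponential sequence, a section of $J$ over $U'$ has a class in $H^1(U',\Lambda)$.

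By the restriction of a class to $\mu_j$ we mean its pullback along the map $\Z\to\pi$ sending $1$ to $\mu_j$. Put
$$
\Pi=\{\xi\in H^1(\pi,\Lambda_\Q)\mid \xi|_{\mu_j}=0\ \mbox{for all $j$}\}\subset H^1(U',\Lambda_\Q).
$$

\begin{lem}\label{l-sections}
Every element of $\Pi$ is a rational multiple of the class of a section of $J$ over $U'$.
\end{lem}
\begin{proof}
Since $J$ is isogenous to the relative $\Pic^0$, we can replace $J$ by the latter and $\Lambda_\Q$ by $V_\Q$. The Leray spectral sequence of $X_{U'}\to U'$ degenerates. It is a spectral sequence of mixed Hodge structures, compatibly with restriction to $C^\circ$ \cite{Ar05}.

The map $H^1(U',V_\Q)\to H^1(C^\circ,V_\Q)$ is injective, because the map on fundamental groups is surjective. A class $\xi\in\Pi$ is trivial around every puncture of $C^\circ$. So its restriction lies in $H^1(C,j_*V_\Q)$, where $j\colon C^\circ\to C$ is the inclusion. This group is pure of weight $2$ \cite{Zu79}. By strictness, $\xi\in W_2H^1(U',V_\Q)$.

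Now $W_2H^2(X_{U'},\Q)$ is the image of $H^2(X',\Q)$. Using degeneration and strictness again, we get a surjection of pure Hodge structures
$$
\ker\big(H^2(X',\Q)\to H^2(F,\Q)\big)\longrightarrow W_2H^1(U',V_\Q).
$$
It kills the $(2,0)$-classes, because over $U'$ these come from the base by Definition \ref{d-class}. So the target is of type $(1,1)$, and $\xi$ is the image of a rational $(1,1)$-class, by semisimplicity.

A multiple of this class is $c_1$ of a line bundle on $X'$ which is algebraically trivial on the fibres over $U'$. The line bundle defines a section of $\Pic^0$ whose class is, up to sign, the corresponding multiple of $\xi$.
\end{proof}

Let $X_K\to\Alb^1$ be the universal map to a torsor under $J$, and let $\theta\in H^1(K,J)$ be the class of this torsor.

\begin{prop}\label{p-torsor}
The order of $\theta$ is bounded.
\end{prop}
\begin{proof}
\emph{Step 1.}
Write $\Lambda_\infty=\Lambda\otimes\Q/\Z$ for the torsion of $J$. The Kummer sequence is
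$$
0\to J(K)\otimes\Q/\Z\to H^1(K,\Lambda_\infty)\to H^1(K,J)\to0.
$$
Lift $\theta$ to a class $x$ in the middle group. Shrinking $U'$, which does not change $U$, we can assume $x\in H^1(\pi_1(U'),\Lambda_\infty)$.\\

\emph{Step 2.}
Let $P$ be a prime divisor on $Z$, and let $K_P$ be the fraction field of the strict henselisation of $\cO_{Z,P}$. Its Galois group is topologically generated by a meridian of $P$.

The points of the identity component of the N\'eron model form a divisible subgroup of finite index in $J(K_P)$. So $J(K_P)\otimes\Q/\Z=0$, and hence
$$
H^1(K_P,\Lambda_\infty)=H^1(K_P,J).
$$
As $X$ is normal, a component of $f^*P$ dominating $P$ with multiplicity $m_P$ gives a point of $X$ over an extension of $K_P$ of degree $m_P$. Thus $m_P$ kills $\theta$ over $K_P$. By the displayed equality, it also kills the restriction of $x$ to the meridian of $P$.

If $P\not\subset D$, then $m_P=1$ by Lemma \ref{l-degrees}, and the meridian acts trivially on $\Lambda$. Such meridians normally generate the kernel of $\pi_1(U')\to\pi$. By the inflation-restriction sequence, $x\in H^1(\pi,\Lambda_\infty)$. With $m$ as in Lemma \ref{l-degrees}, we then have
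$$
mx\in\Pi_\infty:=\{y\in H^1(\pi,\Lambda_\infty)\mid y|_{\mu_j}=0\ \mbox{for all $j$}\}.
$$

\emph{Step 3.}
We claim that the cokernel of $\Pi\to\Pi_\infty$ is finite. Fix a finite presentation of $\pi$. A class which is trivial on the meridians is given by the values of a cocycle $c$ on the generators, together with vectors $w_j$ such that $c(\mu_j)=(\mu_j-1)w_j$. These data are the solutions of a finite system of homogeneous linear equations with integer coefficients.

The solutions over $\Q$ surject onto $\Pi$, and those over $\Q/\Z$ surject onto $\Pi_\infty$. By the Smith normal form, the image of the former has finite index in the latter. This proves the claim.

The order $m'$ of the cokernel depends only on $(\pi,\mu_1,\dots,\mu_s,\Lambda)$. So it is bounded, by Lemma \ref{l-local-system}.\\

\emph{Step 4.}
The class $m'mx$ is the image of an element of $\Pi$. By Lemma \ref{l-sections}, that element is $1/b$ times the class of a section $\sigma$ of $J$, for some $b\in\N$. Up to sign, its image is the Kummer class of $\sigma\otimes\frac1b$, which maps to zero in $H^1(K,J)$. Therefore $m'm\theta=0$.
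\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Boundedness of minimal models}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1.}
We use the notation of \ref{ss-setup} and put $n=\dim F$. By the global invariant cycle theorem \cite{De71},
$$
H^2(F,\Q)^{\pi_1(C^\circ)}=H^2(F,\Q)^{\pi_1(U')}
$$
is the image of $H^2(X',\Q)$. Every holomorphic $2$-form on $X'$ vanishes on $F$, so this space is of type $(1,1)$.

By Lemma \ref{l-degrees} and Proposition \ref{p-class}, there is an invariant ample class $\beta\in H^2(F,\Z)$ with $\beta^n$ bounded. Since $K_F\equiv0$, the Koll\'ar--Matsusaka theorem shows that the polarised manifolds $(F,\beta)$ form a bounded family. Replacing $\beta$ by a bounded multiple, we can assume every line bundle of class $\beta$ is very ample.\\

\emph{Step 2.}
Because $\beta$ is invariant, it defines a component $\Pic^\beta$ of the Picard scheme of $X_K$. This is a torsor under $\Pic^0$, and we write $\tau\in H^1(K,\Pic^0)$ for its class.

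Sending a line bundle $L$ to the zero-cycle $c_1(L)^n$ defines a $K$-morphism from $\Pic^\beta$ to the torsor of class $(\beta^n)\theta$. A morphism of torsors under abelian varieties is equivariant for a unique homomorphism, here $\psi\colon\Pic^0\to J$. Hence
$$
\psi_*\tau=(\beta^n)\theta.
$$
On lattices, $\psi$ is the cup product
$$
n\beta^{n-1}\colon H^1(F,\Z)\to H^{2n-1}(F,\Z)/\mbox{torsion}.
$$
By the hard Lefschetz theorem $\psi$ is an isogeny. Its degree is bounded because $(F,\beta)$ is bounded. By Proposition \ref{p-torsor}, we deduce that $b\tau=0$ for a bounded $b\in\N$.\\

\emph{Step 3.}
It follows that $\Pic^{b\beta}$ has a $K$-point. The obstruction to representing this point by a line bundle on $X_K$ is the class of a Severi--Brauer variety of dimension $b'-1$, where $b'=h^0(F,b\beta)$. The number $b'$ is bounded, and it kills the obstruction.

So $X_K$ has a very ample divisor of class $b'b\beta$. Let $A$ be the closure in $X$ of an effective member of its linear system. Then $\vol(A|_F)=(b'b)^n\beta^n$ is bounded, which is the first assertion.

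Finally, $H^e=l^ev$ and $H-N\sim_\Q(l-1)N$ is ample. So $X$ belongs to a bounded family, by Theorem \ref{t-fibrations}.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c-surfaces}]
A terminal variety is smooth in codimension two, so $F$ is smooth. It is an elliptic curve, or an abelian, bielliptic, K3 or Enriques surface. Apply Theorem \ref{t-main} with $\cH$ consisting of the K3 type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-hk}]
Let $\omega$ be a holomorphic $2$-form on a resolution of $X$. Its restrictions to the general fibres give a flat section of $H^{2,0}(F)$, which is zero because the periods are not constant. Over $U'$, the form $\omega$ then induces a section of $\Omega^1_{U'}\otimes f_*\Omega^1_{X/Z}$. This sheaf vanishes since $h^{1,0}(F)=0$. So $\omega$ comes from the base, and Theorem \ref{t-main} applies.
\end{proof}

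\begin{proof}[Proof of Corollary \ref{c-moduli}]
By Theorem \ref{t-main}, there is a very ample $A\ge0$ on $X$ with $A^d$ and $K_X\cdot A^{d-1}$ bounded. Then $(X,0),A$ is a stable minimal model. The numbers $K_X^i\cdot A^{d-i}$ are non-negative, and they are bounded by the Khovanskii--Teissier inequalities. They lie in $l^{-i}\Z$ because $lK_X\equiv f^*H$. So there are finitely many possibilities for $\sigma(t)=(K_X+tA)^d$ and for $\vol(A|_F)=K_X^e\cdot A^{d-e}/v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
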